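\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage[margin=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cp}{\,\square\,}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}

\begin{document}

\title[Localization Number of Cartesian Powers]{On the Localization Number of\\ Cartesian Powers of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{localization number} of a graph is the least number of distance queries per round with which an invisible, moving robber can be located. This paper studies the localization number of the cartesian power $G^n$. We prove that it is $\Theta(\log n)$ for every connected graph $G\ne K_1$; the previous general upper bound was $O(n/\log n)$. If $G$ is vertex-transitive, then for almost all $n$ it equals the number of queries needed merely to tell apart the neighbours of one vertex, and we find the leading constant. For Hamming graphs we give an explicit formula that is correct to within $2$ for every dimension and every alphabet, and is exact in almost all dimensions when the alphabet is fixed.
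\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

In the \emph{localization game}, a team of cops tries to find an invisible robber who walks on a graph, using only measurements of distance. This paper determines how many cops are needed on cartesian powers, and in particular on Hamming graphs.

Graphs are finite, simple and connected, and have at least two vertices. We write $d(x,y)$ for the distance between vertices $x$ and $y$. Logarithms are to base $2$ unless a base is shown. In the game with $k$ cops, the robber occupies one vertex in each round, and between rounds he either stays or moves to a neighbour. In each round the cops choose $k$ vertices, called \emph{probes}, and are told the distance from each probe to the robber. The probes may depend on all earlier answers, and need not be distinct. The cops win as soon as the answers received so far determine the current position of the robber. The \emph{localization number} $\zeta(G)$ is the least $k$ for which some strategy wins against every walk of the robber.

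The vertices of the \emph{cartesian product} $G_1\cp\cdots\cp G_n$ are the words $x=(x_1,\dots,x_n)$ with $x_i\in V(G_i)$. A step along an edge replaces one entry by a neighbour of that entry. Hence $d(x,y)=\sum_i d(x_i,y_i)$. The product of $n$ copies of $G$ is written $G^n$. The graph $K_q^n$ is a \emph{Hamming graph}, and $K_2^n$ is a \emph{hypercube}.

Versions of the game with one cop are due to Seager \cite{Seager} and Carraher et al.\ \cite{CCDEW}. Several cops were introduced by Bosek et al.\ \cite{Bosek1} and by Haslegrave, Johnson and Koch \cite{HJK}. Bonato and Kinnersley \cite{BK} proved that
\[
\lceil\log n\rceil\le\zeta(K_2^n)\le\lceil\log n\rceil+2,
\]
and extended the upper bound to products of paths. They also proved a lower bound in terms of degeneracy, which gives $\zeta(G^n)\ge\log_3 n$ for every $G$. The general upper bounds for products, by Bosek et al.\ \cite{Bosek2} and by Boshoff and Roux \cite{BR}, grow linearly with the number of factors. One does slightly better with the \emph{metric dimension}, which is the number of cops needed to win in the first round. For $G^n$ this is $\Theta(n/\log n)$; see Jiang and Polyanskii \cite{JP}. To our knowledge, the resulting gap between $\log n$ and $n/\log n$ has remained open for Hamming graphs over a general alphabet.

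We close this gap by comparing $\zeta$ with a static parameter $\lambda$, defined in Section~\ref{sec:Nbhd}: the number of probes needed to distinguish the neighbours of a vertex. Section~\ref{sec:Doubly} gives a simple logarithmic bound for arbitrary products. Our main result is in Section~\ref{sec:Powers}. It implies that every vertex-transitive graph $G$ has a constant $C$ such that, for large $n$,
\[
\lambda(G^n)\le\zeta(G^n)\le\lambda(G^{n+C}).
\]
The two bounds agree for all but $O(\log X)$ of the integers $n\le X$. Thus, for almost all $n$, finding the robber takes no more cops than following one of his steps. Section~\ref{sec:Entropy} expresses the growth rate of $\lambda(G^n)$ as an entropy. In Section~\ref{sec:Hamming} we compute $\lambda(K_q^n)$ exactly, and show that $\zeta(K_q^n)$ exceeds it by at most $2$ for all $n$ and $q$.

\section{Neighbourhoods}\label{sec:Nbhd}

For a vertex $x$ of $G$, let $\lambda(G,x)$ be the least number of probes that give distinct answer vectors to all the neighbours of $x$. Let $\lambda^-(G)$ and $\lambda^+(G)$ be the minimum and the maximum of $\lambda(G,x)$ over $x\in V(G)$. If $G$ is vertex-transitive then these are equal, and we write $\lambda(G)$. The next lemma is the argument behind the degeneracy bound in \cite{BK}.

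\begin{lem}\label{lem:Lower}
Every graph $G$ satisfies $\zeta(G)\ge\lambda^-(G)$.
\end{lem}

\begin{proof}
Fix a strategy for fewer than $\lambda^-(G)$ cops. We construct a walk $y^0,y^1,\dots$, where $y^0$ is arbitrary and $y^t$ is the position in round $t$. Once $y^0,\dots,y^{t-1}$ are chosen, the probes of round $t$ are determined. Two neighbours of $y^{t-1}$ have the same distances to these probes. Let $y^t$ be one of them. The other is also consistent with all the answers, so the cops do not win in round $t$.
\end{proof}

We write $k$ probes in a product of $n$ graphs as the rows of a $k\times n$ \emph{array}. For a column $p=(p_1,\dots,p_k)$ and a vertex $a$ of the corresponding factor, let
\[
D(p,a):=\big(d(p_1,a),\dots,d(p_k,a)\big).
\]
If the columns are $p^1,\dots,p^n$, then a robber at $y$ produces the answer $\sum_i D(p^i,y_i)$. A move from $x$ that replaces $x_i$ by its neighbour $b$ adds to the answer the vector
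\[
D(p^i,b)-D(p^i,x_i)\in\{-1,0,1\}^k,
\]
which we call the \emph{signature} of the move. The array \emph{tracks} $x$ if all moves from $x$ have distinct signatures. Thus $\lambda(G^n,x)$ is the least number of rows in an array that tracks $x$.

Signatures remain distinct when rows are added or columns are deleted. In particular, $\lambda^-(G^n)$ and $\lambda^+(G^n)$ are non-decreasing in $n$. Both are at least $\log_3n$, since there are at least $n$ moves from each vertex.

\section{Doubly Resolving Sets}\label{sec:Doubly}

All our strategies follow the plan that Bonato and Kinnersley \cite{BK} used for the hypercube: learn the coordinates of the robber one after another, while keeping up with his moves in the coordinates already learnt. The coordinates not yet examined add the same amount to every answer. To remove such a common term we use an idea of C\'aceres et al.\ \cite{CHMPPSW}, which was brought to the localization game in \cite{BR}. A set $T\subseteq V(G)$ \emph{doubly resolves} $G$ if each vertex $a$ is determined by the differences $d(t,a)-d(t',a)$ with $t,t'\in T$. The least size of such a set is $\psi(G)$. For distinct vertices $a,b$ we have
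\begin{equation}\label{eqn:Self}
d(a,a)-d(a,b)<0<d(b,a)-d(b,b),
\end{equation}
so $V(G)$ doubly resolves $G$.

\begin{thm}\label{thm:Simple}
If each of $G_1,\dots,G_n$ has maximum degree at most $\Delta$, then
\[
\zeta(G_1\cp\cdots\cp G_n)\le\Delta\lceil\log n\rceil+\max_i\psi(G_i).
\]
\end{thm}

\begin{proof}
We show that after round $j$ the cops know the first $j$ coordinates of the robber. Let $x$ be the word formed by his first $j-1$ coordinates in the previous round, and let $y$ be the corresponding word in round $j$. Number the neighbours of each $x_i$. For $1\le r\le\Delta$ and $1\le s\le\lceil\log n\rceil$, obtain $x^{r,s}$ from $x$ by replacing $x_i$ by its $r$th neighbour, for each $i$ such that this neighbour exists and the $s$th binary digit of $i$ is $1$. Let $T$ be a smallest doubly resolving set of $G_j$, and fix $z\in T$. The cops probe $(x,t)$ for $t\in T$, and $(x^{r,s},z)$ for all $r,s$. All these words are completed in the same way in the coordinates after $j$.

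The differences between the answers to the probes $(x,t)$ determine the $j$th coordinate of the robber. Comparing $(x^{r,s},z)$ with $(x,z)$, the cops compute
\[
d(x^{r,s},y)-d(x,y)-d(x^{r,s},x).
\]
If $y=x$ then this is $0$. If $y$ arises by replacing $x_i$ by $b$, then it is $-2$ precisely when $x^{r,s}_i=b$. Since $1\le i<n$, the pairs $(r,s)$ that give $-2$ form a non-empty set, from which $i$ and $b$ can be read off.
\end{proof}

No bound of this kind holds in terms of the localization numbers of the factors, even when there are only two.

\begin{prop}
The star $S$ with $m\ge2$ leaves has $\zeta(S)=1$ and $\zeta(S\cp S)>(m-2)/3$.
\end{prop}

\begin{proof}
One cop wins on $S$ by probing the leaves in turn, since the answer $1$ reveals any visit to the centre. Now fix a strategy for $k\le(m-2)/3$ cops on $S\cp S$. Let the first coordinate of the robber be the centre in the rounds $t\equiv0\pmod4$, and let the second be the centre in the rounds $t\equiv2\pmod 4$. At all other times, let each coordinate be a leaf that is absent from the corresponding column of the array. These requirements determine all answers, and hence all probes. Each stay at a leaf lasts at most three rounds, so it can be realised by at least $m-3k\ge2$ leaves. Every choice of these leaves gives a legal walk. In each round some coordinate is a leaf, so the robber is never located.
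\end{proof}

\section{Cartesian Powers}\label{sec:Powers}

In Theorem~\ref{thm:Simple}, some cops follow the robber while others learn a new coordinate. We now show that the same cops can do both jobs.

\begin{thm}\label{thm:Main}
For every graph $G$ with $q$ vertices and for all $n\ge1$,
\[
\lambda^-(G^n)\le\zeta(G^n)\le\max\big\{\lambda^+(G^{n+4q^7}),\,2q^3\big\}.
\]
\end{thm}

The cops will keep a short list of possibilities for the robber. He may prevent them from shortening it, but only by driving the possibilities further apart, and possibilities that are far apart can be distinguished whatever move he makes. Until the end of the proof, $G$, $q$ and $n$ are fixed, and $k$ denotes the claimed upper bound. The additional coordinates are used only in the following lemma.

\begin{lem}\label{lem:Spare}
Let $x$ be a word of length at most $n$ over $V(G)$, and let $F\subseteq\mathbb{Z}^k$ with $|F|\le4q^6$. Then some array with $k$ rows tracks $x$ and has no signature in $F$.
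\end{lem}

\begin{proof}
Extend $x$ to a word $x'$ of length $n+4q^7$ by appending at least $4q^6$ copies of each vertex. Take an array with $k$ rows that tracks $x'$. Its signatures are distinct, so at most $|F|$ columns have a signature in $F$. Delete these columns. For each vertex $a$, the number of surviving columns $i$ with $x'_i=a$ is at least the number of occurrences of $a$ in $x$. Assign a different such column to each occurrence.
\end{proof}

Fix a vertex $o$ of $G$. A \emph{$j$-state} is an element $s=(s_1,\dots,s_j;s_*)$ of $V(G)^j\times\mathbb{Z}$. The $j$-state of a vertex $y$ of $G^n$ is $(y_1,\dots,y_j;\sum_{i>j}d(o,y_i))$. A \emph{successor} of $s$ is either $s$ itself, or is obtained by changing $s_*$ by $\pm1$, or is obtained by replacing one of $s_1,\dots,s_j$ by a neighbour. From one round to the next, the $j$-state of the robber passes to a successor. If all entries of the array in the columns after $j$ equal $o$, then a robber with $j$-state $s$ produces the answer
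\[
A(s):=\sum_{i\le j}D(p^i,s_i)+s_*\one,
\]
where $\one$ is the all-ones vector.

A set $\LL$ of $j$-states is \emph{$r$-separated} if any two distinct members differ in at least $r$ of the coordinates $1,\dots,j$. Let $W(\LL)$ be the set of coordinates $i\in\{1,\dots,j\}$ in which the members of $\LL$ do not all agree.

\begin{lem}\label{lem:Separate}
Suppose that after some round the cops know that the $j$-state of the robber is in an $r$-separated set $\LL$, where $r\ge1$, $2\le|\LL|\le q$ and $|W(\LL)|\le2q+1$. Then with one more round, $k$ cops can confine his new $j$-state to a set $\LL'$ such that:
\begin{enumerate}
\item[\textup{(a)}] $|\LL'|\le q$ and $|W(\LL')|\le|W(\LL)|+q$,
\item[\textup{(b)}] $\LL'$ is $(r+1)$-separated, and
\item[\textup{(c)}] if $r\ge3$ then $|\LL'|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W:=W(\LL)$, and let $x$ be the common restriction of the members of $\LL$ to $\{1,\dots,j\}\setminus W$. Call a successor of a member of $\LL$ \emph{internal} if it also restricts to $x$, and \emph{external} otherwise. Let $\MM$ be the set of internal successors. Then $\LL\subseteq\MM$, and
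\[
|\MM|\le q\big(3+(2q+1)(q-1)\big)\le2q^3\le k.
\]

Fill the columns after $j$ with $o$. Choose the columns $p^i$ with $i\in W$ so that for each $u\in\MM$, some row agrees with $u$ on $W$. For $u\in\MM$, let
\[
B(u):=\sum_{i\in W}D(p^i,u_i)+u_*\one.
\]
Consider $u,u'\in\MM$, and let $\delta:=\sum_{i\in W}d(u_i,u'_i)$. As in \eqref{eqn:Self}, the rows that agree with $u$ and with $u'$ show that
\begin{equation}\label{eqn:TwoEntries}
B(u)-B(u')\text{ has entries }u_*-u'_*-\delta\text{ and }u_*-u'_*+\delta.
\end{equation}
If both entries vanish, then $\delta=0$ and $u_*=u'_*$. Hence $B$ is injective on $\MM$.

Let $F:=\{B(u)-B(u'):u,u'\in\MM\}$, so that $|F|\le4q^6$. By Lemma~\ref{lem:Spare}, we can choose the remaining columns so that they track $x$ and have no signature in $F$. The cops probe the resulting array. Let $A_0$ be the sum of $D(p^i,x_i)$ over $i\in\{1,\dots,j\}\setminus W$. An internal successor $u$ has $A(u)=A_0+B(u)$. If $u$ is an external successor of $s\in\LL$, reached by a move with signature $\sigma$, then $A(u)=A_0+B(s)+\sigma$.

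Let $\LL'$ be the set of successors of members of $\LL$ that produce the observed answer. It contains the new $j$-state of the robber. Suppose that $u$ and $u'$ are distinct members of $\LL'$, and that they are successors of $s$ and $s'$ in $\LL$ respectively. They are not both internal, since $B$ is injective. If $u$ is external with signature $\sigma$ and $u'$ is internal, then $\sigma=B(u')-B(s)\in F$, which is impossible. So both are external, and their signatures satisfy
\begin{equation}\label{eqn:Collision}
B(s)-B(s')=\sigma'-\sigma.
\end{equation}

If $s=s'$, then $\sigma=\sigma'$, so the two moves coincide and $u=u'$. Hence $s\ne s'$. Thus each member of $\LL$ has at most one successor in $\LL'$, which proves (a). Since $s\ne s'$, the left side of \eqref{eqn:Collision} is non-zero, so the two moves from $x$ are different. Therefore $u$ and $u'$ differ in some coordinate of $\{1,\dots,j\}\setminus W$. They also differ in the $r$ or more coordinates of $W$ in which $s$ and $s'$ differ. This proves (b). Finally, by \eqref{eqn:TwoEntries}, two entries of $B(s)-B(s')$ differ by at least $2r$. Every entry of $\sigma'-\sigma$ lies in $[-2,2]$, so $r\le2$. This proves (c).
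\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The lower bound is Lemma~\ref{lem:Lower}. For the upper bound, the cops first probe $(o,\dots,o)$, and learn the $0$-state of the robber. Suppose that after some round they know his $(j-1)$-state $s$. Then his $j$-state lies in
\[
\LL:=\{(s_1,\dots,s_{j-1},a;\,s_*-d(o,a)):a\in V(G)\}.
\]
This set has $q$ members, is $1$-separated, and has $W(\LL)=\{j\}$. Apply Lemma~\ref{lem:Separate} with $r=1,2,3$ in turn, stopping if only one state remains. By (a), the sets $W$ in these applications have size at most $1$, $q+1$ and $2q+1$, as the lemma requires. By (c), the cops know the current $j$-state after at most three rounds. Within $3n+1$ rounds they know the $n$-state of the robber, and thus his position.
\end{proof}

For vertex-transitive graphs the two bounds of Theorem~\ref{thm:Main} almost always coincide, because $\lambda(G^n)$ grows slowly.

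\begin{lem}\label{lem:Double}
If $G$ is vertex-transitive, then $\lambda(G^{2n})\le\lambda(G^n)+1$.
\end{lem}

\begin{proof}
Let $a$ and $z$ be vertices whose distance is the diameter of $G$. Place side by side two copies of a smallest array that tracks $(a,\dots,a)$ in $G^n$. Add a row that has $a$ under the first copy and $z$ under the second. The new entry of a signature is $1$ for moves in the first half, and at most $0$ for moves in the second half. So all signatures are distinct.
\end{proof}

\begin{cor}\label{cor:Transitive}
Fix a vertex-transitive graph $G$. Then $\zeta(G^n)\in\{\lambda(G^n),\lambda(G^n)+1\}$ for all large $n$. Moreover, $\zeta(G^n)=\lambda(G^n)$ for all but $O(\log X)$ of the integers $n\le X$.
\end{cor}

\begin{proof}
Write $\lambda_n:=\lambda(G^n)$, $q:=|V(G)|$ and $C:=4q^7$. For large $n$ we have $\lambda_n\ge2q^3$ and $n\ge C$. Then Theorem~\ref{thm:Main} and Lemma~\ref{lem:Double} give $\lambda_n\le\zeta(G^n)\le\lambda_{n+C}\le\lambda_n+1$. Lemma~\ref{lem:Double} also gives $\lambda_n=O(\log n)$. Hence the number of $n\le X$ with $\lambda_{n+C}>\lambda_n$ is at most $\sum_{n\le X}(\lambda_{n+C}-\lambda_n)\le C\lambda_{X+C}=O(\log X)$.
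\end{proof}

\section{Entropy}\label{sec:Entropy}

In this section $G$ is a fixed graph with $q$ vertices, and implied constants depend on $G$. Let $H$ denote Shannon entropy. For a probability distribution $\mu$ on $V(G)$ and adjacent vertices $a,b$, let $\mu_{ab}$ be the distribution of $d(z,b)-d(z,a)$ when $z$ is drawn from $\mu$. Define
\[
h(a):=\max_\mu\ \min_{b:\,ab\in E(G)}H(\mu_{ab}).
\]
Taking $\mu$ uniform shows that $h(a)>0$, and clearly $h(a)\le\log3$. Let $h^-$ and $h^+$ be the least and the greatest value of $h$ on $V(G)$.

\begin{thm}\label{thm:Entropy}
For every graph $G$, as $n\to\infty$,
\[
\frac{\log n}{h^+}-O(\log\log n)\le\zeta(G^n)\le\frac{\log n}{h^-}+O(\log\log n).
\]
\end{thm}

\begin{proof}
The \emph{type} of a word is the empirical distribution of its letters. Among words of length $k$ over $m$ letters there are at most $(k+1)^m$ types. If a type $\nu$ occurs, then the number of words of type $\nu$ is between $2^{kH(\nu)}/(k+1)^m$ and $2^{kH(\nu)}$; see \cite[Section~11.1]{CT}. Note that if a column has type $\nu$, then the signature of a move from $a$ to $b$ in that coordinate has type $\nu_{ab}$.

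Suppose that an array with $k$ rows tracks a vertex $x$ of $G^n$. There are a vertex $a$ and a type $\nu$ such that at least $n/(q(k+1)^q)$ coordinates $i$ have $x_i=a$ and a column of type $\nu$. Some neighbour $b$ of $a$ has $H(\nu_{ab})\le h^+$. The moves from $a$ to $b$ in these coordinates have distinct signatures of type $\nu_{ab}$. Thus $n\le q(k+1)^q2^{kh^+}$, and the lower bound follows from Lemma~\ref{lem:Lower}.

By Theorem~\ref{thm:Main}, it suffices to prove the upper bound for $\lambda^+(G^n)$. Fix a vertex $a$ and a distribution $\mu$ that attains $h(a)$. Choose a type $\nu$ of words of length $k$ that differs from $\mu$ by at most $1/k$ at each vertex. Then $H(\nu_{ab})\ge h^--O((\log k)/k)$ for each neighbour $b$ of $a$. Let $T$ be the set of columns of type $\nu$, and let $T_b$ be the set of vectors of length $k$ and type $\nu_{ab}$. The map $p\mapsto D(p,b)-D(p,a)$ from $T$ to $T_b$ commutes with permutations of the rows, so all its fibres have size $|T|/|T_b|$. Repeatedly select a column of $T$, and discard every column that shares a fibre with it for some $b$. The number of columns selected is at least
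\[
\tfrac1q\min_b|T_b|\ge2^{kh^-}/k^{O(1)}.
\]
For some $k=(\log n)/h^-+O(\log\log n)$, this is at least $n$ for every $a$.

Given a vertex $x$ of $G^n$, assign distinct columns selected for $a$ to the coordinates $i$ with $x_i=a$. Now two moves from $a$ to $b$ in different coordinates have different signatures. For each ordered pair $(a,b)$ of adjacent vertices, add the row obtained from $x$ by replacing every entry $a$ by $b$. A signature has the entry $-1$ in this row if and only if the move is from $a$ to $b$. Hence the enlarged array tracks $x$, and it has $k+2|E(G)|$ rows.
\end{proof}

If $G$ is distance-regular, let $\pi_i$ be the distribution of $d(z,b)-d(z,a)$, where $d(z,a)=i$ and $b$ is a uniformly random neighbour of $a$. It depends only on $i$, and can be read from the intersection array.

\begin{cor}\label{cor:Constant}
If $G$ is vertex-transitive or distance-regular, then $h$ is constant on $V(G)$, and
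\[
\zeta(G^n)=\frac{\log n}{h}+O(\log\log n).
\]
If $G$ is distance-regular, then $h$ is the greatest entropy of a convex combination of the $\pi_i$.
\end{cor}

\begin{proof}
The vertex-transitive case is immediate. Let $G$ be distance-regular, and suppose that $\mu$ gives weight $w_i$ to the set of vertices at distance $i$ from $a$. The average of $\mu_{ab}$ over the neighbours $b$ of $a$ is $\sum_iw_i\pi_i$. By concavity, $\min_bH(\mu_{ab})\le H(\sum_iw_i\pi_i)$. If $\mu(z)$ depends only on $d(z,a)$, then by distance-regularity $\mu_{ab}$ is the same for all $b$, and equality holds.
\end{proof}

For graphs with $h^-<h^+$, Theorem~\ref{thm:Entropy} gives the order of growth of $\zeta(G^n)$, but we have not determined the leading constant.

\section{Locating Arrays and Hamming Graphs}\label{sec:Hamming}

The constants in Theorem~\ref{thm:Main} grow with $q$. For Hamming graphs we now give a bound that is accurate for all $n$ and $q$ simultaneously.

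Consider a collection of partitions of an $m$-element set, each into $r$ possibly empty classes, such that no set is used as a class twice, either within one partition or in two. Let $\Lambda(m,r)$ be the largest size of such a collection. In combinatorial testing these collections are called $(1,1)$-\emph{locating arrays}. Clearly $\Lambda(m,1)=1$, and $\Lambda(m,r)=0$ if $r>m+1$. Colbourn, Fan and Horsley \cite{CFH} proved that for $2\le r\le m+1$,
\begin{equation}\label{eqn:CFH}
\Lambda(m,r)=\Bigg\lfloor\frac1e\sum_{i=f-e+2}^{f}(f+1-i)\binom mi\Bigg\rfloor+\sum_{i=0}^{f-e+1}\binom mi,
\end{equation}
where $f:=\lfloor(m+1)/r\rfloor$ and $e:=(f+1)r-m$, and $\binom mi=0$ for $i<0$. Define
\[
N(k,q):=\sum_{m=0}^k\binom km\Lambda(m,q-1)\qquad\text{and}\qquad\kappa(n,q):=\min\{k\ge0:N(k,q)\ge n\}.
\]
Here are the first values.

\medskip
\begin{center}
\begin{tabular}{c|cccccc}\hline
$k$ & $1$ & $2$ & $3$ & $4$ & $5$ & $6$\\ \hline
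$N(k,3)$ & $1$ & $4$ & $13$ & $40$ & $121$ & $364$\\
$N(k,4)$ & $0$ & $1$ & $4$ & $13$ & $40$ & $120$\\
$N(k,5)$ & $0$ & $0$ & $1$ & $5$ & $17$ & $51$\\ \hline
\end{tabular}
\end{center}
\medskip

\begin{thm}\label{thm:Hamming}
For all $n\ge1$ and $q\ge2$,
\[
\kappa(n,q)\le\zeta(K_q^n)\le\kappa(n,q)+2.
\]
For fixed $q$, we have $\zeta(K_q^n)\le\kappa(n,q)+1$ for all large $n$, and $\zeta(K_q^n)=\kappa(n,q)$ for all but $O(\log X)$ of the integers $n\le X$.
\end{thm}

Since $N(k,2)=2^k$, the displayed inequalities for $q=2$ are those of \cite{BK}. The lower bound is not always attained: $\kappa(2,3)=2$, whereas $\zeta(K_3^2)=3$ by \cite{BR}. In the proofs we take $V(K_q)=\{0,1,\dots,q-1\}$.

\begin{lem}\label{lem:HammingLambda}
For all $n\ge1$ and $q\ge2$ we have $\lambda(K_q^n)=\kappa(n,q)$.
\end{lem}

\begin{proof}
Consider moves from $(0,\dots,0)$ and an array with $k$ rows. In a given column, let $P_c$ be the set of rows with entry $c$. The move to $c$ in this coordinate has signature $1$ on $P_0$, $-1$ on $P_c$, and $0$ elsewhere. So two signatures are equal if and only if they have the same pair $(P_0,P_c)$. Group the columns according to $P_0$. The array tracks $(0,\dots,0)$ if and only if, within each group, no set occurs twice among the classes $P_1,\dots,P_{q-1}$ of its columns. If $|P_0|=k-m$, then the largest such group has $\Lambda(m,q-1)$ columns. Hence the greatest possible number of columns is $N(k,q)$.
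\end{proof}

\begin{lem}\label{lem:PlusTwo}
For all $n\ge1$ and $q\ge2$ we have $\zeta(K_q^n)\le\lambda(K_q^n)+2$.
\end{lem}

\begin{proof}
The case $(n,q)=(1,2)$ is trivial, so we exclude it. Let $k:=\lambda(K_q^n)$ and $\ell:=\max\{q-2,1\}$. Then $k\ge\ell$, since $\lambda(K_q)=q-2$ and $\lambda(K_2^2)=1$. For $1\le c\le\ell$, define $g_c(a):=d(c,a)-d(0,a)$. This is $1$ if $a=0$, is $-1$ if $a=c$, and is $0$ otherwise. So $g_1(a),\dots,g_\ell(a)$ determine $a$; that is, $\{0,\dots,\ell\}$ doubly resolves $K_q$. The cops will introduce this set one vertex at a time.

Let $x$ be a word of length at most $n$. Take an array with rows $1,\dots,k$ that tracks $x$. Add a row $0$ so that in each column $i$, exactly one of rows $0$ and $1$ has the entry $x_i$. Call the result $R(x)$. The signatures $\sigma$ of $R(x)$ are distinct, and each satisfies
\begin{equation}\label{eqn:Flag}
\sigma_0\ne\sigma_1\qquad\text{and}\qquad\max\{\sigma_0,\sigma_1\}=1.
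\end{equation}

Number the cops $0,1,\dots,k+1$. They play $n$ phases of $\ell$ rounds each. We claim that after round $s$ of phase $j$, if the robber is at $y$, then they know
\[
y_1,\dots,y_{j-1}\qquad\text{and}\qquad g_1(y_j),\dots,g_s(y_j).
\]
At the end of phase $j$ this determines $y_1,\dots,y_j$. So the claim proves the lemma.

Consider round $s$ of phase $j$. By induction, the cops know the word $x$ formed by the first $j-1$ coordinates of the previous position, and the values of $g_1,\dots,g_{s-1}$ at its $j$th coordinate. They probe as follows.
\begin{itemize}
\item In the coordinates after $j$, all cops use $0$.
\item In coordinate $j$, cop $c+1$ uses $c$ for $1\le c\le s$, and the other cops use $0$.
\item In the coordinates before $j$, cops $0$ and $1$ use rows $0$ and $1$ of $R(x)$, cop $s+1$ also uses row $0$, and the other $k-1$ cops use rows $2,\dots,k$.
\end{itemize}
From the answer of cop $i$, subtract the distance between $x$ and the first $j-1$ coordinates of that cop's probe. The result is
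\[
\rho_i=\tau_i+d(z_i,y_j)+t,
\]
where $z_i$ is the entry of cop $i$ in coordinate $j$, and $t$ does not depend on $i$. Here $\tau=0$ unless the robber has just moved in one of the first $j-1$ coordinates. In that case $\tau_i$ is the entry of the signature of his move in the row used by cop $i$. Since $z_0=z_1=0$, it follows from \eqref{eqn:Flag} that he made such a move if and only if $\rho_0\ne\rho_1$.

\textbf{Case 1.} $\rho_0=\rho_1$: Then $(y_1,\dots,y_{j-1})=x$, and $g_c(y_j)=\rho_{c+1}-\rho_0$ for $1\le c\le s$.

\textbf{Case 2.} $\rho_0\ne\rho_1$: Then coordinate $j$ has not changed, so $g_1(y_j),\dots,g_{s-1}(y_j)$ are known. Also $g_s(y_j)=\rho_{s+1}-\rho_0$, since $\tau_{s+1}=\tau_0$. The cops can therefore compute $\tau_i-\tau_0$ for every $i$. By \eqref{eqn:Flag}, this determines $\tau$. Hence they know the move, and thus $y_1,\dots,y_{j-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hamming}]
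By Lemma~\ref{lem:HammingLambda}, the displayed inequalities are Lemmas~\ref{lem:Lower} and~\ref{lem:PlusTwo}. The statements for fixed $q$ are Corollary~\ref{cor:Transitive} with $G=K_q$.
\end{proof}

We record three special cases. First, $\Lambda(0,2)=0$ and $\Lambda(m,2)=2^{m-1}$ for $m\ge1$. So $N(k,3)=(3^k-1)/2$, and for all but $O(\log X)$ of the integers $n\le X$,
\[
\zeta(K_3^n)=\lceil\log_3(2n+1)\rceil.
\]

Second, fix $q\ge3$ and apply Corollary~\ref{cor:Constant}. The distribution $\pi_0$ is concentrated at $1$, while $\pi_1$ gives probability $1/(q-1)$ to $-1$ and the rest to $0$. Their supports are disjoint, so the greatest entropy of a convex combination is $\log(1+2^{H(\pi_1)})$. Thus
\[
\zeta(K_q^n)=\frac{\log n}{\log\big(1+(q-1)(q-2)^{-(q-2)/(q-1)}\big)}+O(\log\log n).
\]

Third, let $q$ be large. Since $\Lambda(q-2,q-1)=1$, we have $N(q-2+s,q)\ge\binom{q-2+s}{s}$ for all $s\ge0$. Therefore
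\[
q-2\le\zeta(K_q^n)\le q+s\qquad\text{whenever }n\le\binom{q-2+s}{s}.
\]
In particular, $q+O(1)$ cops suffice as long as $n$ is bounded by a fixed power of $q$.

\end{document}
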